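# Two-axis twisting in subpolynomial time using uniformly driven polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract**

Floquet pulses can turn the dipolar exchange between polar molecules into an XYZ interaction that shows the mean-field dynamics of two-axis twisting. Heisenberg-limited squeezing is harder to reach because the interaction decays with distance. For $N$ molecules in a plane, the leading proposal requires a time of order $N^{1/2}\log N$. Here we prove that spatially uniform pulses can generate the full quantum evolution of all-to-all two-axis twisting in time $N^{\eta}$, for every $\eta>0$. The molecules need three rotational levels and 32 nuclear spin levels. No site addressing, field gradient or measurement is used, and one pulse sequence works for every lattice filling without large holes. With the same resources, the squeezing parameter can be brought arbitrarily close to the optimum $2/N$. The results are asymptotic and assume ideal control.

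## Introduction

Two-axis twisting (TAT) squeezes a collective spin to Heisenberg scaling [1]. Miller et al. engineered an XYZ model in KRb molecules with global microwave pulses and observed TAT at the mean-field level [2]. Their analysis approximated the interaction as all-to-all. Squeezing of molecules has since been observed [3], and the limits set by the true $1/r^3$ interaction have been studied.

Koyluoglu et al. showed, by spin-wave theory and semiclassical simulation, that a strong Heisenberg term restores collective TAT in a dipolar plane, at the price of a time $N^{1/2}\log N$ [4]. They asked whether this time can be reduced to the Lieb–Robinson limit. Weaker gap protection is faster but gives less squeezing [5]. Twist-and-turn dynamics builds Heisenberg-scaling Fisher information quickly within a finite window of sizes, but its squeezing scales only as $N^{-1/2}$ [6]. Numerical optimal control improves the squeezing of finite arrays [7]. Tran et al. prepare GHZ states in polylogarithmic time, but they address individual sites and use a known geometry [8].

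Here we show that uniform pulses remove every power of $N$ from the preparation time, if the internal levels of the molecules are used as a small memory. Several ideas are borrowed. Recursive amplification by GHZ blocks is due to Tran et al. [8]. Creating pointers at random positions by global operations is due to Vollbrecht and Cirac [9]. Random selection of isolated transmitters is familiar from wireless network algorithms [10]. Our contribution is a recursion that builds GHZ blocks among molecules that have no addresses, while all of them interact at once, together with a proof that it works.

## Floquet spin models

Molecules are pinned to sites of an $L\times L$ square lattice with open boundaries. Let $\rho=\lceil\ln L\rceil$. We call a filling *admissible* if every $\rho\times\rho$ block of sites contains a molecule. Independent filling at any fixed fraction $\nu>0$ is admissible except with probability at most $L^2(1-\nu)^{\rho^2}$. Admissibility implies $\lfloor L/\rho\rfloor^2\le N\le L^2$.

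The spin is encoded in the rotational states $|0\rangle=|0,0\rangle$ and $|1\rangle=|1,0\rangle$, with the quantization axis normal to the plane. In suitable units, the spin-exchange Hamiltonian is

$$H_0=\sum_{i<j}J_{ij}(X_iX_j+Y_iY_j),\qquad J_{ij}=|i-j|^{-3},\tag{1}$$

where $X,Y,Z$ are Pauli operators. Transferring the population of $|1\rangle$ to $|1,-1\rangle$ changes $H_0$ into $-H_0/2$. This reversal has been demonstrated in KRb [11].

Each molecule also has 32 nuclear spin levels, which we treat as five qubits that are unaffected by free evolution. (KRb has 36 such levels.) They start in $|00000\rangle$.

A *uniform pulse* applies the same instantaneous unitary to the internal levels of every molecule. A *sequence* is a fixed list of uniform pulses and periods of free evolution. Its *cost* is its duration plus its number of pulses.

## Realizing two-axis twisting

Let $S_x,S_y,S_z$ be the components of the collective spin.

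**Theorem 1.** *Fix $\eta>0$ and $c>0$. For all sufficiently large $L$ and every $|\tau|\le(\ln L)^2$, there is a sequence of cost at most $N^\eta$ that implements*

$$U_{\rm TAT}=\exp\!\left[-i\tau\,(S_x^2-S_z^2)/N\right].\tag{2}$$

*It acts correctly on every spin state and returns the nuclear spins to their initial state, with total error at most $N^{-c}$ in norm. The sequence depends only on $L,\tau,\eta,c$ and works for every admissible filling.*

The range of $\tau$ includes the optimal squeezing time of TAT, which is of order $\ln N$. The finite-range system therefore inherits the complete quantum dynamics of the collective model, including its non-Gaussian stage.

The method has three steps.

1. Uniform pulses select a sparse random set of molecules, which we call *hubs*. Each hub uses the rings of molecules around it as a quantum memory.
2. The hubs learn to signal over increasing distances. A hub that can copy a qubit to all hubs within distance $\ell$ has a GHZ *antenna*. Up to logarithmic factors, it couples to a similar group at distance $R$ with strength $\ell^4/R^3$. For $\ell\approx R/g$, a signal is detected in time about $g^4/R$. Each stage multiplies the range by $g$ and calls the previous stage only polylogarithmically many times.
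3. After a fixed number of stages the range covers the lattice. The hubs then elect one *root*, which can control a rotation of all spins and hence apply nonlinear functions of $S_z$.

All random choices are made in superposition and are reversed at the end.

The same operations give more squeezing than TAT itself. We use the Ramsey squeezing parameter $\xi^2=N\,{\rm Var}(S_z)/\langle S_x\rangle^2$ [12] and the contrast $\mathcal C=2|\langle S_x\rangle|/N$.

**Theorem 2.** *Fix $\eta>0$ and $0<\epsilon\le1$. For all sufficiently large $L$, there is a sequence of cost at most $N^\eta$, independent of the filling, that takes $|0\rangle^{\otimes N}$ to a spin state with*

$$\mathcal C\to2\mathcal J_0(\epsilon)\mathcal J_1(\epsilon),\qquad N\xi^2\to\frac{\epsilon^2}{2\mathcal J_0(\epsilon)^2\mathcal J_1(\epsilon)^2}\tag{3}$$

*as $L\to\infty$, uniformly over admissible fillings. Here $\mathcal J_n$ are Bessel functions.*

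For $\epsilon=1/2$ this gives $\xi^2\approx2.42/N$ at 45% contrast. Ideal TAT gives about $3.9/N$ [4,5]. As $\epsilon\to0$ the prefactor tends to 2, which matches the known optimum $2/(N+2)$ for even $N$ [13].

## Outlook

Lieb–Robinson bounds require at least logarithmic time to correlate distant sites [14]. Theorems 1 and 2 reach this limit up to a subpolynomial factor. They answer the question of Ref. 4 to that accuracy for multilevel molecules, without the spatial control suggested there.

The improvement is one of scaling. The polylogarithmic factors in our construction are very large, and we claim no advantage at present experimental sizes. We neglect decoherence, pulse errors, motion and the hyperfine coupling of nuclear spin to rotation. Our protocol also uses more internal levels than those of Refs. 4–7. It leaves open whether strictly two-level spins can achieve the same scaling under uniform control.

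## Methods

### Conventions

Throughout, $L$ is large. A quantity is *negligible* if it is smaller than every inverse power of $L$. It is *polylog* if it is bounded by a power of $\ln L$, where the power may depend on $\eta$. The letters $C$ and $c_0$ denote positive constants. The ball of radius $R$ about $z$ is $B(z,R)$. We use $\sum_{j\ne i}J_{ij}<10$.

The five nuclear qubits are called $d,w,f,a,b$. The first pulse swaps the spin into the data qubit $d$, and the last pulse swaps it back. In between, all molecules are in the rotational state $|0\rangle$ except during the Ising steps defined below.

All operations are unitary. A *random bit* is a rotated fresh qubit, and *recording* a bit means copying it to a fresh qubit. Such qubits are afterwards used only as controls, so they can be analysed as classical random variables.

We often use uncomputation [15]. Suppose that a circuit uses its input bits only as controls, and that some of its output bits equal a specified function of the input with probability $1-\varepsilon$. Run the circuit, add these bits modulo 2 to a target, and run the inverse circuit. The component with wrong outputs has norm $\sqrt\varepsilon$. Hence the result is within $2\sqrt\varepsilon$ of adding the function to the target and restoring the workspace. Different inputs define orthogonal invariant sectors, so the bound also holds for superpositions of inputs. We call such an operation *clean*.

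### Ising steps

We use the following bound [16]. For Hermitian $H_1,\dots,H_\Gamma$ and even $n$, Suzuki's product formula of order $n$ approximates $e^{-is\sum_\gamma H_\gamma}$ with error at most

$$C|s|^{n+1}\sum_{\gamma_1,\dots,\gamma_{n+1}}\big\|[H_{\gamma_{n+1}},\dots,[H_{\gamma_2},H_{\gamma_1}]]\big\|.$$

The formula is a product of exponentials of the $H_\gamma$, with real coefficients of either sign. The constant and the number of factors depend only on $n$ and $\Gamma$.

Suppose each $H_\gamma$ is a sum of two-body terms with bounded total strength per site. A commutator with $H_\gamma$ enlarges the support of a term by at most one site, and multiplies the sum of norms of terms of bounded support by at most a constant. Each nested commutator therefore has norm $O(N)$. Evolution for time $t$ in $\lceil(1+|t|)L^\delta\rceil$ steps then has error

$$O\big((1+|t|)L^{2-n\delta}\big).\tag{4}$$

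Let $x$ and $y$ be any $\{0,1\}$-valued functions of the nuclear basis state. Define the *Ising step*

$$\Phi(t)=\exp\Big(-it\sum_{i\ne j}J_{ij}x_iy_j\Big).$$

**Lemma 1.** *Fix $\delta,c'>0$. For $|t|\le L^{10}$, the step $\Phi(t)$ can be implemented with error $O(L^{-c'})$ at cost $O((1+|t|)L^\delta)$.*

*Proof.* Let $B=\sin\vartheta$ be a function of the nuclear basis state with $|B|\le1$. Conjugation by the uniform pulse $e^{-i\vartheta Y/2}$ replaces $X$ by $X\cos\vartheta+Z\sin\vartheta$ and leaves $Y$ unchanged. Averaging the conjugated $H_0$ over the four $Z$ rotations by multiples of $\pi/2$ gives

$$\sum_{i<j}J_{ij}\Big[B_iB_jZ_iZ_j+\tfrac12(1+\cos\vartheta_i\cos\vartheta_j)(X_iX_j+Y_iY_j)\Big].$$

The exchange term annihilates the rotational state $|0\rangle^{\otimes N}$. On that invariant subspace, the average is $\sum_{i<j}J_{ij}B_iB_j$.

For $B^\pm=(x\pm y)/2$ we have $x_iy_j+y_ix_j=2(B_i^+B_j^+-B_i^-B_j^-)$. The generator of $\Phi$ is thus, on that subspace, a signed sum of eight conjugates of $H_0$. Evolution of either sign is available through $|1,-1\rangle$. Apply (4) with $n$ large. ∎

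Until the final error count, we treat $\Phi$ as exact.

### Threshold pulses

Call the molecules with $x=1$ *sources*, and let $h_j=\sum_{i\ne j}J_{ij}x_i\in[0,10]$. Let a second function of the nuclear state specify the *listeners*. Neither function may depend on the work qubit $w$.

**Lemma 2.** *Let $G\subset[0,10]$ be an interval and $0<\gamma\le1$. With $O(\rho^2/\gamma^2)$ pulses and steps $\Phi(1/4)$, every listener's work qubit can be taken from $|0\rangle$ to a state with the following property. Up to negligible probability, its value is 1 if $h_j\in G$ and is 0 if ${\rm dist}(h_j,G)\ge\gamma$.*

*Proof.* Let $y=w$ on listeners and $y=0$ elsewhere. Then $\Phi(1/4)$ applies ${\rm diag}(1,z_j)$ to the work qubit of listener $j$, where $z_j=e^{-ih_j/4}$.

Generalized quantum signal processing [17, Corollary 5] states the following. For any polynomial $P$ of degree $n$ with $|P|\le1$ on the unit circle, $n$ such gates can be interleaved with fixed single-qubit unitaries so that the amplitude for $|0\rangle\to|1\rangle$ is $P(z_j)$. The interleaved unitaries are uniform pulses conditioned on the listener function.

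In the variable $\theta=h/4$, take the indicator of the $\gamma/2$-neighbourhood of $G$. Convolve it with the probability density proportional to $\cos^{2n}(\theta/2)$. The result $F$ is a trigonometric polynomial of degree at most $n$ with values in $[0,1]$. The density has mass at most $C\sqrt n\,e^{-n\gamma^2/256}$ outside $|\theta|\le\gamma/8$. This is negligible for $n=\lceil\rho^2/\gamma^2\rceil$. Take $P=z^nF$. ∎

If all listeners satisfy one of the two alternatives, uncomputation gives a clean threshold gate. In our uses, changing the target bit never changes the sources or the listeners.

We also need a packing bound. Let the points of $W$ have mutual distances greater than $\Delta$, and let $P\in W$ be nearest to a point $v$. Then

$$\sum_{P'\in W\setminus P}|v-P'|^{-3}\le256\,\Delta^{-3}.\tag{5}$$

Indeed, these points are at least $\Delta/2$ from $v$, and at most $16R^2/\Delta^2$ of them lie within any distance $R\ge\Delta/2$. Summing over dyadic shells gives (5).

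### Hub production

Let $M$ be the polylog number of memory qubits that each hub will need. It is fixed at the end. Set

$$r=3\rho(M+1),\quad D=r^2,\quad p=D^{-8},\quad R_0=D^4\rho^2,\quad\lambda=\rho^3.$$

Rotate $a$ so that it equals 1 with probability $p$, and call these molecules *markers*. Apply Lemma 2 with the markers as both sources and listeners. Use $f$ in place of $w$, with $G=[0,D^{-3}/2]$ and $\gamma=D^{-3}/2$. The hubs are the molecules with $f=1$, and their set is $V$. Reset $a$ to zero on hubs by a CNOT from $f$.

**Lemma 3.** *Except with negligible probability, no hub has another marker within distance $D$, and for every lattice site $z$,*

$$|V\cap B(z,R)|\le\lambda pR^2\quad(R\ge R_0),\qquad|V\cap B(z,R)|\ge pR^2/\lambda\quad(R_0\le R\le2L).\tag{6}$$

*Proof.* A marker with another marker within distance $D$ has $h\ge D^{-3}$, so it is not a hub. A marker with no other marker within distance $D^4$ has $h\le CD^{-4}\le D^{-3}/2$, so it is a hub.

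The mean number of markers in $B(z,R)$ is at most $9pR^2$, and $pR^2\ge\rho^4$. Chernoff's bound gives the upper estimate.

For the lower estimate, divide the lattice into tiles of side $3D^4$. The central square of side $D^4$ in a tile contains at least $D^8/(4\rho^2)$ molecules. Consider the event that the tile has exactly one marker and that it lies in this square. Its probability is at least

$$\frac{D^8}{4\rho^2}\,p\,(1-p)^{9D^8}\ge c_0/\rho^2.$$

Such a marker is a hub, and these events are independent between tiles. The ball contains at least $c_0pR^2$ complete tiles. The expected number of successful tiles is therefore at least $c_0^2pR^2/\rho^2\ge c_0^2\rho^2$, and Chernoff's bound applies again.

A union bound over the polynomially many distinct balls completes the proof. ∎

Later operations use $f$ only as a control, so we may fix a configuration that satisfies Lemma 3. Let $\phi_\sigma(s)=\min(1,\sigma^3/s^3)$. Summing (6) over dyadic shells gives

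$$\sum_{u\in V}\phi_\sigma(|u-z|)\le9\lambda p\sigma^2\qquad(\sigma\ge R_0).\tag{7}$$

### Quantum memory

For $s=1,\dots,M$, *cell* $s$ of a hub $P$ consists of the molecules $j$ with $3\rho s<|j-P|\le3\rho(s+1)$. This ring contains a $\rho\times\rho$ block of the lattice, even if $P$ is at a corner, so the cell is nonempty. Cells are disjoint and contain no markers. Their $a$ qubits therefore start at zero. A cell stores one qubit in the two states where all its $a$ qubits are 0 or all are 1.

Three clean threshold gates give access to the cells.

*Labelling cell $s$.* The sources are the hubs, and all other molecules listen. By (5), a listener sees $h=q^{-3/2}+O(r^{-6})$, where the integer $q$ is its squared distance to the nearest hub. For $q\le r^2$, the values of $q^{-3/2}$ at $q$ and $q+1$ differ by at least $r^{-5}$. Lemma 2 with $\gamma=r^{-5}/2$ therefore flips $b$ precisely on cell $s$ of every hub.

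*CNOT from hub to labelled cell.* The sources are the hubs with $a=1$, the listeners are the labelled molecules, and the target is $a$. The signal is at least $r^{-3}$ if the listener's own hub is a source. Otherwise it is $O(r^{-6})$.

*CNOT from labelled cell to hub.* The sources are the labelled molecules with $a=1$, the listeners are the hubs, and the target is $a$. The signal is at least $r^{-3}$ if the hub's own cell stores 1. Otherwise it is $O(r^2D^{-3})=O(r^{-4})$ by (5), since each other cell has $O(r^2)$ molecules.

Three CNOTs swap a cell with the hub's qubit $a$, after which the label is removed. A pulse conditioned on $f$ can exchange $a$ and $b$ on the hubs or apply any gate to them.

Thus all hubs can run the same circuit on $M$ private qubits, with polylog many pulses and Ising steps per gate. They can also apply $\Phi(t)$ with $x$ and $y$ equal to any two of their stored bits. From now on we describe circuits of this kind.

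### Ramsey test with antennas

Suppose that certain hubs $P$ have disjoint antennas $A_P\subset V$, and that a bit held by $P$ can be cleanly copied to all of $A_P$, simultaneously for all $P$. Let $T\subset V$ be a recorded set of transmitters. Define

$$h_P=\sum_{v\in A_P}\ \sum_{u\in T\setminus v}J_{uv}\le10L^2.$$

**Lemma 4.** *Let $h_*\ge L^{-6}$. Each $P$ can record a decision that, up to negligible probability, is 1 if $h_P\ge h_*$ and is 0 if $h_P\le h_*/4$. This takes $O(\rho^3)$ copying operations and steps $\Phi(t)$ with $t\le1/h_*$.*

*Proof.* Prepare a qubit of $P$ in $|+\rangle$ and copy it to the bits $y$ of $A_P$. Apply $\Phi(t)$ with $x$ the indicator of $T$, and undo the copying. The qubit is now found in $|-\rangle$ with probability $\sin^2(th_P/2)$.

Do this $\rho^2$ times for each $t=2^{-s}/h_*$, with $0\le s\le12\rho$. If $h_P\ge h_*$, some $t$ has $1\le th_P<2$, and the probability exceeds 0.22. If $h_P\le h_*/4$, the probability is below 0.02 for every $t$. Decide 1 if any observed frequency exceeds 0.1. Hoeffding's inequality makes the error negligible. ∎

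### Extending the signalling range

For a set of sources $Q\subset V$, let $U_Q(v)=\sum_{u\in Q}|u-v|^{-3}$, which is infinite for $v\in Q$.

A *probe of range $R$ and slack $\kappa$* is a hub circuit that takes the membership bits of $Q$ as controls and produces a bit $o_v$ at each hub. For every $Q$, the following must hold for all $v$, except with negligible probability:

- (P1) $o_v=1$ if ${\rm dist}(v,Q)\le R$.
- (P2) $o_v=0$ if $U_Q(v)\le(\kappa R)^{-3}$.

Nothing is required in the remaining cases, and the probe may leave its workspace in use.

**Lemma 5 (selection).** *Suppose there is a probe of range $\Delta\ge R_0$ and slack $\kappa\ge1$. With $\rho^2$ calls to it, the hubs can record a set $W$ whose mutual distances exceed $\Delta$, except with negligible probability. Each hub belongs to $W$ with probability at least $q/3$, where $q=[18\lambda p(\kappa\Delta)^2]^{-1}$.*

*Proof.* Each hub becomes a candidate with probability $q$. In each of $\rho^2$ rounds, every candidate tosses a coin to become a source or a listener, and the probe is run. Let $W$ consist of the candidates that never received 1 while listening.

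If two candidates are within distance $\Delta$, then by (P1) each is excluded with probability at least $1/4$ per round, up to negligible terms. This proves the separation.

For a candidate $P$, consider the sum of $\phi_{\kappa\Delta}(|u-P|)$ over the other candidates $u$. By (7) its mean is at most $1/2$, so it is less than 1 with probability at least $1/2$. In that case $U_Q(P)<(\kappa\Delta)^{-3}$ in every round in which $P$ listens. By (P2), $P$ is then retained. ∎

Fix an integer $k\ge3$ and let $g=(2L)^{1/k}$. Define $\kappa_2=2$ and $\kappa_{n+1}=(\lambda\kappa_n)^2$. These slacks are polylog for $n\le k$.

**Proposition 6.** *For $2\le n\le k$ and $R_0\le R\le g^n$, there is a probe of range $R$ and slack $\kappa_n$. Its numbers of hub gates, Ising steps and memory qubits are bounded by a power of $\ln L$ that depends only on $k$. Every Ising step has $|t|\le g^6\times{\rm polylog}$.*

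*Proof.* For $n=2$, apply Lemma 4 with $A_P=\{P\}$, $T=Q$ and $h_*=R^{-3}$. Sources output 1, and the other hubs output their decision. Both conditions hold, and $t\le g^6$.

Now assume the statement for $n$. Write $\kappa=\kappa_n$ and $\kappa'=\kappa_{n+1}$. Only $g^n<R\le g^{n+1}$ needs to be treated. Set

$$\Delta=R/g,\qquad\sigma=\frac{\Delta}{16\kappa},\qquad\ell=\frac\sigma\kappa,\qquad h_*=\frac{(p\ell^2/\lambda)^2}{16R^3}.$$

Probes of ranges $\ell$, $2\sigma$ and $\Delta$ are available, because all three lie in $[R_0,g^n]$.

*Transmitters.* Run the probe of range $\ell$ on $Q$, and record the set $T$ of hubs with output 1. By (P1), $T$ contains $V\cap B(s,\ell)$ for every $s\in Q$. By (P2), every $u\in T$ has $U_Q(u)>\sigma^{-3}$. Hence

$$\mathbf 1_T(u)\le\sum_{s\in Q}\phi_\sigma(|u-s|).\tag{8}$$

*Antennas.* Select $W$ by Lemma 5 at range $\Delta$. Run the probe of range $\ell$ on $W$ and record its outputs. Let $A_P$ be the set of hubs with output 1 whose nearest member of $W$ is $P$. Each hub knows whether it lies in an antenna, and it does not need to know in which one.

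By (5), the other members of $W$ contribute at most $256\Delta^{-3}=\frac12(2\kappa\sigma)^{-3}$ to $U_W(v)$ for $v\in A_P$. Since $U_W(v)>\sigma^{-3}$, it follows that $|v-P|\le2\sigma$. Together with (P1), this gives

$$V\cap B(P,\ell)\subset A_P\subset B(P,2\sigma).\tag{9}$$

Let each $P\in W$ hold a bit $\beta_P$. Run the probe of range $2\sigma$ on the sources $\{P:\beta_P=1\}$. For $v\in A_P$, the output is 1 if $\beta_P=1$, by (9) and (P1). It is 0 if $\beta_P=0$, by the bound on the other members and (P2).

Copy the output only on the recorded antenna members, and then reverse the probe. This is a clean copy of $\beta_P$ to $A_P$, for all $P$ and all values of the bits. Recording membership at the shorter range $\ell$ is what removes the ambiguous cases.

*Trials.* One trial constructs the antennas, applies Lemma 4 with threshold $h_*$, and copies each decision to the corresponding antenna. Keeping $T$ fixed, perform $\lambda^2\kappa^6\rho^2$ independent trials. A hub outputs 1 if it received 1 in any trial.

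*Condition (P1).* Fix $v$. Up to negligible probability, $B(v,\ell)$ contains at most one member of $W$. By (6) and Lemma 5, it contains one with probability at least

$$\frac{p\ell^2}{\lambda}\cdot\frac q3-{\rm negligible}\ \ge\ \frac{c_0}{\lambda^2\kappa^6}.$$

By (9), $v$ then belongs to an antenna. So $v\in A_P$ in at least one trial, except with negligible probability.

Suppose $|v-s|\le R$ for some $s\in Q$. Both $A_P$ and $T\cap B(s,\ell)$ have at least $n_0=p\ell^2/\lambda\ge2$ elements. They form at least $n_0(n_0-1)\ge n_0^2/2$ pairs of distinct hubs. Each pair is at distance at most $R+\ell+4\sigma\le2R$. Thus $h_P\ge h_*$, and $v$ receives 1.

*Condition (P2).* Suppose $U_Q(v)\le(\kappa'R)^{-3}$, and consider any trial with $v\in A_P$. All sources are at least $\kappa'R\ge10\sigma$ from $v$. Every hub $u$ within $5\sigma$ of $v$ therefore satisfies

$$U_Q(u)\le8(\kappa'R)^{-3}\le\sigma^{-3},\tag{10}$$

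so it is not in $T$.

Let $v'\in A_P$. Then $|v'-v|\le4\sigma$, so all transmitters are farther than $\sigma$ from $v'$. By (8),

$$\sum_{u\in T}J_{uv'}\le\sigma^{-3}\sum_{s\in Q}\sum_{u\in V}\phi_\sigma(|u-s|)\,\phi_\sigma(|u-v'|).$$

At least one of $|u-s|$ and $|u-v'|$ is at least $|s-v'|/2$. The product is therefore at most

$$8\sigma^3|s-v'|^{-3}\big[\phi_\sigma(|u-s|)+\phi_\sigma(|u-v'|)\big].$$

By (7), the signal at $v'$ is at most $144\lambda p\sigma^2U_Q(v')$. Now sum over the at most $4\lambda p\sigma^2$ members of $A_P$ and use (10):

$$h_P\le\frac{4608\,\lambda^2p^2\sigma^4}{(\kappa'R)^3}=\frac{73728}{(\lambda\kappa)^2}\,h_*\le\frac{h_*}4.$$

Thus $v$ never receives 1.

*Resources.* The new Ising steps have

$$t\le\frac1{h_*}=\frac{16\lambda^2(16\kappa^2g)^4}{p^2R}\le g^4\times{\rm polylog}.$$

The numbers of new hub gates and of calls to earlier probes are polynomial in $\lambda,\kappa,\rho$. They do not depend on $M$ or $p$. There are fewer than $k$ stages, so the total counts are polylog and the accumulated error is negligible. ∎

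### Collective gates and proof of Theorem 1

*Electing the root.* Proposition 6 gives a probe of range $2L$, which exceeds the diameter of the lattice. It tells every hub whether $Q$ is empty.

Lemma 5 with $\Delta=2L$ gives a set $W$ with at most one element. By (6), it is nonempty with probability at least $c_0/(\lambda\kappa_k)^2$. Repeat the selection $(\lambda\kappa_k\rho)^2$ times, and probe each result. The member of the first nonempty set is the root. It exists and is unique, except with negligible probability.

*Controlling all spins.* Let the root hold a bit $\beta$, and let it be a source precisely when $\beta=1$. The probe of range $2L$ then copies $\beta$ cleanly to every hub.

Load this bit into the hubs' qubits $a$. By (6), every other molecule sees a signal of at least $R_0^{-3}$ if $\beta=1$. The signal is zero if $\beta=0$. Lemma 2 copies $\beta$ to its qubit $b$.

Apply a single-qubit unitary $u$ to $d$, conditioned on the local copy, and erase all copies. This implements $u^{\otimes N}$ controlled by a qubit of the root.

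*Counting.* Such gates allow coherent counting by phase estimation [18]. Choose $n_b=O(\rho)$ with $2^{n_b}>L^2$. Prepare $n_b$ root qubits in $|+\rangle$. Let qubit $s$, for $0\le s<n_b$, control $u={\rm diag}(1,e^{2\pi i2^s/2^{n_b}})$. An inverse Fourier transform leaves in this register the exact number $N_1$ of data qubits in state 1.

Using $u=e^{2\pi i2^s/2^{n_b}}\mathbb 1$ instead gives $N$, without affecting the data. The root stores $N$ once. It can then cleanly compute $S_z=N/2-N_1$.

*Twisting.* The root computes $sS_z^2/N$ to $\rho^2$ binary places, applies the corresponding phase, and uncomputes. This gives $e^{-isS_z^2/N}$ with negligible error. Conjugation by a uniform rotation of $d$ gives $e^{-isS_x^2/N}$.

As in Ref. 19, we alternate the two twists. Both generators have bounded strength per site, so (4) applies. With a sufficiently high order, $L^\delta\times{\rm polylog}$ twists approximate (2) to any prescribed inverse power of $L$.

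*Restoring the nuclear spins.* Hub production, root election and the counting of $N$ do not touch the data. On every successful branch, the twisting applies the same unitary to the data and restores its workspace. Reversing the three preparatory steps therefore returns the other nuclear qubits to zero.

*Cost and error.* The twists reuse their workspace. The required memory is thus a power of $\ln L$ that depends only on $k$, and we take $M$ to be this value. Since the bound does not involve $M$, the choice is not circular.

The protocol contains $L^\delta\times{\rm polylog}$ pulses and Ising steps, each step with $|t|\le g^6\times{\rm polylog}$. By Lemma 1, its cost is at most

$$L^{6/k+2\delta}\times{\rm polylog}.$$

Choose $k>12/\eta$ and $\delta<\eta/4$. The cost is then at most $L^\eta\le N^\eta$.

Errors of successive unitaries add. Taking $c'$ in Lemma 1 and the order of the twisting formula large enough makes their sum less than $L^{-2c}\le N^{-c}$. No parameter of the sequence depends on the filling. ∎

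### Proof of Theorem 2

Let $S=N/2$, and let $|m\rangle$ be the Dicke state of spin $S$ with $S_z=m$. Let $m_0=0$ for even $N$ and $m_0=1/2$ for odd $N$.

We first prepare $|m_0\rangle$ by alternating collective rotations and records of $S_z$. This strategy is due to Yu et al. [20]. We use different angles, which allow a short proof for either parity. The root computes each angle to $\rho^2$ binary places and applies it by one controlled rotation per digit.

*Large $|m|$.* Let $\alpha$ be a small constant and $m_*$ a large constant. Put $K=S(S+1)-m^2$. If the last record satisfies $|m|>m_*$, rotate about $y$ by $\theta\in(0,\pi/2]$, where

$$\sin^2\theta=\min(1,\,2\alpha^2m^2/K).$$

Write the next record as $m'=m\cos\theta+\zeta$. Then $\zeta$ is distributed as the observable $O=\cos\theta\,(S_z-m)-\sin\theta\,S_x$ in the state $|m\rangle$. Hence

$$\mathbb E\zeta=0,\qquad s^2:=\mathbb E\zeta^2=\tfrac12K\sin^2\theta\le\alpha^2m^2,\qquad\mathbb E\zeta^4\le s^2+64s^4.$$

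To obtain the last bound, note that

$$O^2|m\rangle=-\sin\theta\cos\theta\,(S_z-m)S_x|m\rangle+\sin^2\theta\,S_x^2|m\rangle.$$

The two terms are orthogonal, and the first has squared norm at most $s^2$. The matrix elements of $S_x$ in the second are at most $\frac12\sqrt{K+3|m|}\le\sqrt K$, so $\|S_x^2|m\rangle\|\le4K$.

If $\cos\theta\le1/2$, then $\mathbb Em'^2\le m^2/2$, and so $\mathbb E\sqrt{|m'|}\le2^{-1/4}\sqrt{|m|}$.

Otherwise $s^2=\alpha^2m^2$. For a sufficiently large constant $C$, all real $v$ satisfy

$$\sqrt{|1+v|}\le1+\frac v2-\frac{v^2}{16}+Cv^4.$$

Near zero this follows from Taylor's theorem, and elsewhere from the size of $C$. Taking $v=\zeta/(m\cos\theta)$ gives

$$\mathbb E\sqrt{|m'|}\le\sqrt{|m|}\,\Big[1-\frac{\alpha^2}{16}+16C\Big(\frac{\alpha^2}{m_*^2}+64\alpha^4\Big)\Big].$$

For suitable $\alpha$ and $m_*$, both cases give $\mathbb E\sqrt{|m'|}\le(1-\alpha^2/32)\sqrt{|m|}$. By Markov's inequality, the record reaches $|m|\le m_*$ within $O(\rho)$ rounds with probability at least $1/2$, from any starting value.

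*Small $|m|$.* If $|m|\le m_*$ and $m\ne m_0$, use $\theta=1/(2S)$. For a unit step towards $m_0$, the first-order amplitude has modulus $1/4-o(1)$. The remainder is at most $(\theta S)^2/2=1/8$. The step therefore has probability at least $1/100$. At $m=m_0$, use $\theta=0$.

Every block of $O(\rho)$ rounds thus reaches $m_0$ with probability bounded below by a constant. Starting from $|S\rangle=|0\rangle^{\otimes N}$, after $\rho^3$ rounds the data are in $|m_0\rangle$ except with negligible probability. The records occupy polylog memory.

*Squeezing.* Rotate about $y$ by $\theta=\epsilon/S$, obtaining $\sum_mc_m|m\rangle$ with real $c_m$. Then use the root to reverse the sign of all amplitudes with $m<m_0$. The sign change does not affect the distribution of $S_z$, so

$${\rm Var}(S_z)=\tfrac12\big[S(S+1)-m_0^2\big]\sin^2\theta\to\epsilon^2/2.$$

Before the sign change,

$$\langle S_x\rangle=\sum_m\sqrt{S(S+1)-m(m+1)}\;c_mc_{m+1}=m_0\sin\theta\to0.$$

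Only the term $m=m_0-1$ changes sign. Afterwards, therefore, $\mathcal C=2|c_{m_0-1}c_{m_0}|+o(1)$.

The rotation is $\exp[-\epsilon(S_+-S_-)/(2S)]$, and its generator has norm at most $\epsilon$. Within any fixed distance of $m_0$, the operators $S_\pm/S$ converge to the unit shifts. Termwise convergence of the exponential series and the identity $e^{\epsilon(z-1/z)/2}=\sum_n\mathcal J_n(\epsilon)z^n$ give

$$c_{m_0}\to\mathcal J_0(\epsilon),\qquad c_{m_0-1}\to\mathcal J_1(\epsilon).$$

This proves (3) for the ideal circuit.

The circuit uses polylog many collective gates, so its cost is bounded as in Theorem 1. Choose the implementation error to be at most $L^{-5}$. It changes the first two moments of the collective spin by $O(N^2L^{-5})=o(1)$, which leaves (3) unchanged. ∎
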